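\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[body={16cm,22.5cm},centering]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\imG}{im_G}

\begin{document}

\title[Dipoles in the axisymmetric neo-Hookean model]{On dipoles in the axisymmetric neo-Hookean model: two short proofs}
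\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Barchiesi, Henao, Mora-Corral and Rodiac on the lack of compactness in the axisymmetric neo-Hookean model. The first says that the relaxed energy of the Conti--De Lellis map exceeds its energy by exactly $2\pi$. We obtain a recovery sequence by cutting off the two poles, interpolating affinely along vertical segments, and then restoring injectivity at no cost. The second says that weak limits with finite surface energy have a dipole structure. We deduce it from a single decomposition of the inverse deformation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The neo-Hookean energy of a deformation $u$ of a bounded domain $\Om\subset\R^3$ is
\[
E(u)=\int_\Om\big[|Du|^2+H(\det Du)\big]\dd x,
\]
where $H:(0,\infty)\to[0,\infty)$ is convex and
\begin{equation}\label{eq:H}
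\lim_{t\to\infty}H(t)/t=\lim_{t\to0}H(t)=\infty .
\end{equation}
To prescribe boundary values, fix a smooth domain $\widetilde\Om\Subset\Om$ and a bounded, orientation-preserving, locally bi-Lipschitz homeomorphism $\beta:\Om\to\Om_\beta$. Let $\A$ be the class of maps $u\in H^1(\Om,\R^3)$ that equal $\beta$ outside $\widetilde\Om$, are one-to-one a.e., and satisfy $\det Du>0$ a.e.\ and $E(u)<\infty$. The regular class $\A^r$ consists of those which satisfy the divergence identities
\begin{equation}\label{eq:div}
\operatorname{Div}\big((\adj Du)\,g\circ u\big)=(\dive g)\circ u\,\det Du\qquad\text{for all }g\in C^1_c(\R^3,\R^3).
\end{equation}

Conti \& De Lellis \cite{CDL} discovered that $\A^r$ is not closed under weak convergence with bounded energy. Their limit map is axisymmetric and has two poles, $0$ and $e_3=(0,0,1)$. At $e_3$ it opens a cavity
\[
U:=B(\tfrac12e_3,\tfrac12),\qquad \Gamma:=\p U,
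\]
and it fills this cavity with matter that lay next to $0$. Such a \emph{dipole} is the elastic counterpart of the dipoles of harmonic map theory \cite{BCL,BBC}. Further examples of this kind appear in \cite{DHM,BHZ}.

To account for dipoles, Barchiesi, Henao, Mora-Corral and Rodiac \cite{BHMR1,BHMR3} introduced
\[
\B:=\{u\in\A:\ \imG(u,\Om)=\Om_\beta\text{ a.e.},\ u^{-1}\in BV(\Om_\beta,\R^3)\},\qquad
F(u):=E(u)+2\|D^su^{-1}\|,
\]
where $\imG$ is the geometric image and $\|D^su^{-1}\|$ is the mass of the singular part of $Du^{-1}$. They compared $F$ with the relaxed energy
\[
E_{\rm rel}(u):=\inf\Big\{\liminf_{n\to\infty}E(u_n):\ u_n\in\A^r,\ u_n\rightharpoonup u\text{ in }H^1\Big\}.
\]
Write $\overline{\A^r_s}$ for the set of weak $H^1$ limits of sequences of axisymmetric maps in $\A^r$ with bounded energy.

\begin{theorem}[{\cite[Th.\ 1.1]{BHMR3}, \cite[Th.\ 5.1]{BHMR1}}]\label{th:background}
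\begin{enumerate}[a)]
\item If $\beta$ is bi-Lipschitz, then $F\le E_{\rm rel}$ on $\B$.
\item If $\Om$, $\widetilde\Om$, $\beta$ are axisymmetric and $\beta$ is a $C^1$ diffeomorphism, then $\overline{\A^r_s}\subset\B$.
\end{enumerate}
\end{theorem}

Taking these facts as their starting point, the same authors proved in \cite{BHMR2} the two theorems below. Our purpose is to prove them more simply. Like \cite{BHMR2}, we quote a) for the lower bound in \eqref{eq:rel} and b) to place weak limits in $\B$. No result of \cite{BHMR2} is used.

\smallskip
\emph{First goal:} the sharpness of the lower bound at the Conti--De Lellis map.

\begin{theorem}[{\cite[Th.\ 1.2]{BHMR2}}]\label{th:upper}
Let $\Om=B(0,3)$ and let $u$ be the Conti--De Lellis map of Section \ref{se:limit}. Let $H$ be convex, satisfy \eqref{eq:H}, and be such that
\begin{equation}\label{eq:finite}
\int_\Om H(\det Du)\dd x<\infty .
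\end{equation}
Then there are axisymmetric maps $u_n$, equal to $u$ for $|x|\ge5/2$, such that:
\begin{enumerate}[i)]
\item each $u_n$ is bi-Lipschitz, and so satisfies \eqref{eq:div};
\item $u_n\rightharpoonup u$ in $H^1(\Om,\R^3)$;
\item $u$ is one-to-one a.e., violates condition INV, and satisfies
$\Det Du=(\det Du)\Le^3+\frac\pi6(\delta_{e_3}-\delta_0)$, so that \eqref{eq:div} fails for $u$;
\item $\int_\Om|Du_n|^2\to\int_\Om|Du|^2+2\pi$;
\item $\int_\Om H(\det Du_n)\to\int_\Om H(\det Du)$;
\item $u_3^{-1}$ is in $SBV$ and jumps by one across $\Gamma$, its jump set up to an $\Ha^2$-null set; thus $\|D^su_3^{-1}\|=\pi$.
\end{enumerate}
For the boundary values of $u$, that is, for $\widetilde\Om=B(0,5/2)$ and $\beta=u_1$, we have $u\in\B$ and
\begin{equation}\label{eq:rel}
E_{\rm rel}(u)=E(u)+2\|D^su_3^{-1}\|=F(u).
\end{equation}
\end{theorem}

The recovery sequence of \cite{BHMR2} is defined separately in eight regions. In three of them it is found by integrating the equation $\det Du_n=1$, and the resulting estimates occupy most of that paper. The same sequence is the one recalled in \cite{BHMR4}, where a Lavrentiev gap is derived. Our proof rests on three observations.
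\begin{itemize}
\item Near each pole, and to leading order, $u$ already maps horizontal planes conformally onto $\Gamma$. So no bubble has to be built and glued in. It is enough to remove a flat cone at each pole and to interpolate affinely between the two traces of $u$.
\item Incompressibility is not needed. Assumption \eqref{eq:finite} controls every Jacobian whose distribution function is dominated by that of $\det Du$, and the Jacobian of the interpolation is of this kind.
\item Injectivity can be restored afterwards. At that stage the map is a fixed Lipschitz map, and no estimate has to be uniform in the size of the cones.
\end{itemize}
Several ingredients come from earlier work. Concentrating the energy in a thin tube between the poles goes back to \cite{BCL,CDL}. From \cite{BHMR2} we take the requirement of conformality on horizontal planes and the two scales $\e$ and $\e^2$. We also take from there the device of pushing the image away from the origin and filling the gap with a rescaled bi-Lipschitz map. The exponents in Lemma \ref{le:H} correspond to the integrability properties of $H$ found in that paper. Bi-Lipschitz maps of bounded energy that agree with $u$ near the boundary are constructed in \cite{BHMR4}. Unlike those of \cite{BHMR2}, our maps are not incompressible in the tube; this property is not part of the theorem.

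\smallskip
\emph{Second goal:} the structure of weak limits whose surface energy $\E$ is finite.

\begin{theorem}[{\cite[Th.\ 1.3]{BHMR2}}]\label{th:structure}
Let $u\in\overline{\A^r_s}$, or more generally $u\in\B$, satisfy $\E(u)<\infty$. There is a countable set $C(u)\subset\Om$ with the following properties.
\begin{enumerate}[i)]
\item $\Det Du=(\det Du)\Le^3+\sum_{\xi\in C(u)}\Det Du(\{\xi\})\,\delta_\xi$.
\item $u^{-1}\in SBV(\Om_\beta,\R^3)$.
\item Let $\Gamma^\pm_\xi$ be the part of the jump set $J_{u^{-1}}$ where the trace $(u^{-1})^\pm$ equals $\xi$. Put $\Gamma_\xi:=\Gamma_\xi^-\cup\Gamma_\xi^+$ and $\Gamma_{\xi,\xi'}:=\Gamma_\xi^-\cap\Gamma_{\xi'}^+$. Then
\[
\|D^su^{-1}\|=\sum_{\xi,\xi'\in C(u)}|\xi-\xi'|\,\Ha^2(\Gamma_{\xi,\xi'}).
\]
\item For $x\in\Om$ and admissible radii $r$ (Section \ref{se:degree}), put
$\Delta_{x,r}:=\deg(u,B(x,r),\cdot)-\chi_{\imG(u,B(x,r))}$. Then:
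\begin{enumerate}[a)]
\item $\Delta_{x,r}\in BV(\R^3,\Z)$, and as $r\to0$ it converges in the $BV$ norm to some $\Delta_x\in BV(\R^3,\Z)$;
\item $\Delta_x\ne0$ if and only if $x\in C(u)$;
\item $\Gamma_\xi=\bigcup_{k\in\Z}\p^*\{\Delta_\xi=k\}$ up to an $\Ha^2$-null set, for each $\xi\in C(u)$;
\item $\sum_{\xi\in C(u)}\Delta_\xi=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{BHMR2} relies on the description of created surfaces in \cite{HM11} and on the atomicity theorem of Mucci \cite{Mu}, \cite[Th.\ 6.2]{HM12}. We quote neither. We show directly that
\[
\phi\circ u^{-1}+\sum_{\xi\in C(u)}\phi(\xi)\,\Delta_\xi\in W^{1,1}(\Om_\beta)\qquad\text{for all }\phi\in C^1(\R^3),
\]
and read the traces of $u^{-1}$ off this formula. Atomicity comes from the isoperimetric inequality, by the argument that underlies \cite[Th.\ 8.4]{MS} and \cite{Mu,HM12}. The link between $\E$ and the derivative of $\phi\circ u^{-1}$ is from \cite{HM11,BHMR1}, and letting $\phi$ vary is in the spirit of \cite{Am}.

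Section \ref{se:notation} fixes the notation. Sections \ref{se:upper} and \ref{se:structure}, which are independent, prove Theorems \ref{th:upper} and \ref{th:structure}. An appendix contains two elementary facts about bi-Lipschitz maps.

\section{Notation and definitions}\label{se:notation}

We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Matrices carry the Frobenius norm.

\subsection{Coordinates and axisymmetry}

Let $(r,\theta,z)$ be cylindrical coordinates. An axisymmetric map $u$ is given by a map $v=(v_1,v_2)$ of the half-plane $\{(r,z):r\ge0\}$ into itself, through $(r,\theta,z)\mapsto(v_1,\theta,v_2)$. An axisymmetric set and its planar section share one symbol, but measures and integrals are three-dimensional. We have
\begin{equation}\label{eq:cyl}
|Du|^2=|Dv|^2+\frac{v_1^2}{r^2},\qquad \det Du=\frac{v_1}{r}\det Dv .
\end{equation}
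Set $\omega(\Phi):=(\sin\Phi,\cos\Phi)$. If $v=R\,\omega(\Phi)$, these formulas become
\begin{equation}\label{eq:polar}
|Du|^2=|\nabla R|^2+R^2|\nabla\Phi|^2+\frac{R^2\sin^2\Phi}{r^2},\qquad
\det Du=\frac{R^2\sin\Phi}{r}\,(\p_r\Phi\,\p_zR-\p_z\Phi\,\p_rR).
\end{equation}
Since $|x-x'|^2=|(r,z)-(r',z')|^2+2rr'(1-\cos(\theta-\theta'))$, on any axisymmetric set
\begin{equation}\label{eq:criterion}
u\text{ is bi-Lipschitz}\iff v\text{ is bi-Lipschitz and }v_1\asymp r .
\end{equation}

\subsection{Geometric image and surface energy}

Let $u\in H^1\cap L^\infty(\Om,\R^3)$ be one-to-one a.e., with $\det Du>0$ a.e. There is a set $\Om_0$ of full measure on which $u$ is injective and approximately differentiable. One puts $\imG(u,A):=u(A\cap\Om_0)$ and defines $u^{-1}$ on $\imG(u,\Om)$. By the area formula, $y=u(x)$ is a change of variables with $\mathrm dy=\det Du\dd x$.

Following \cite{HM10}, for $\psi\in C^1_c(\Om\times\R^3,\R^3)$ let
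\[
\E_u(\psi):=\int_\Om\big[D_x\psi(x,u)\cdot\cof Du+\dive_y\psi(x,u)\det Du\big]\dd x,
\qquad \E(u):=\sup_{\|\psi\|_\infty\le1}\E_u(\psi).
\]
By Piola's identity, $\E_u=0$ when $u$ is locally Lipschitz. For $\psi=\phi(x)g(y)$, a change of variables gives
\begin{equation}\label{eq:change}
\E_u(\phi g)=\int_{\imG(u,\Om)}\big[g\cdot X_\phi+(\phi\circ u^{-1})\dive g\big]\dd y,
\qquad X_\phi:=\big((Du)^{-T}\nabla\phi\big)\circ u^{-1}.
\end{equation}
Here $\int|X_\phi|\dd y=\int|(\cof Du)\nabla\phi|\dd x<\infty$. If $g(y)=y/3$ on a large ball, the distributional determinant is
\begin{equation}\label{eq:Det}
\langle\Det Du,\phi\rangle:=-\frac13\int_\Om u\cdot(\cof Du)\nabla\phi\dd x=\int_\Om\phi\det Du\dd x-\E_u(\phi g).
\end{equation}

\subsection{Degree}\label{se:degree}

Let $B=B(x,r)\Subset\Om$ and $u|_{\p B}\in H^1\cap L^\infty$. The degree $\deg(u,B,\cdot)$ is the integer-valued $L^1$ function characterised by
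\begin{equation}\label{eq:degree}
\int_{\R^3}\deg(u,B,y)\dive g(y)\dd y=I_g(r):=\int_{\p B(x,r)}g(u)\cdot(\cof Du)\nu\dd\Ha^2
\end{equation}
for $g\in C^1(\R^3,\R^3)$; see \cite{BN} and \cite[Rem.\ 3.3]{CDL}. For Lipschitz maps it is the Brouwer degree. Condition INV \cite{MS,CDL} asks, for every $x$ and a.e.\ $r$, that the degree be nonzero at the image of a.e.\ point of $B$, and zero at the image of a.e.\ other point.

We call $r$ \emph{admissible} for $x$ if the degree is defined and $\frac1\eta\int_{r-\eta}^rI_g\to I_g(r)$ as $\eta\to0^+$, for every $g$. Almost every $r<\dist(x,\p\Om)$ is admissible: apply Lebesgue's differentiation theorem to $\int_{\p B(x,r)}|Du|^2$ and to $I_g$, with $g$ in a countable dense set. The proof of Theorem \ref{th:structure} in \cite[Sect.\ 4]{BHMR2} likewise discards a null set of radii.

\subsection{Functions of bounded variation}\label{se:BV}

We use the notation of \cite{AFP}. If $\Delta\in BV(\R^3,\Z)$, then $|\Delta|\le|\Delta|^{3/2}$, so the Sobolev inequality gives
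\begin{equation}\label{eq:iso}
\|\Delta\|_{L^1}\lesssim |D\Delta|(\R^3)^{3/2}.
\end{equation}
By the coarea formula and the structure of Caccioppoli partitions \cite[Ths.\ 3.40 and 4.17]{AFP}, $D\Delta$ is concentrated on the jump set $J_\Delta$, and $J_\Delta=\bigcup_k\p^*\{\Delta=k\}$ up to an $\Ha^2$-null set.

\section{The upper bound for the relaxed energy}\label{se:upper}

In this section $\Om=B(0,3)$, and $u$ is the Conti--De Lellis map, with planar map $v$.

\subsection{Definition of the limit map}\label{se:limit}

We recall the definition from \cite[Sect.\ 3.1]{BHMR2}. Consider the half-balls
\[
a:=\{z\le0,\ r^2+z^2\le1\},\qquad e:=\{z\ge1,\ r^2+(z-1)^2\le1\}.
\]
Let $b$, $d$, $f$ be the closures of the parts of $\Om\setminus(a\cup e)$ where $z<0$, $0<z<1$, $z>1$ respectively, and let $O:=b\cup d\cup f$. Outside the slab $0<z<1$ we use polar coordinates about the nearer pole:
\[
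\big(r,\dist(z,[0,1])\big)=\rho\,\omega(\varphi),\qquad 0\le\varphi\le\pi/2 .
\]
In the half-balls,
\[
v=\lambda\cos\varphi\;\omega(\varphi),\qquad \lambda:=1-\rho\ \text{ in }a,\qquad\lambda:=1+\rho\ \text{ in }e.
\]
Note that $\varphi\mapsto\cos\varphi\,\omega(\varphi)$ parametrises $\Gamma$. In $O$ we have $v=R\,\omega(\Phi)$, where $G:=(R,\Phi)$ is as follows.
\begin{itemize}
\item In $b$, $G=(\rho-1,\pi-\varphi/2)$.
\item In $f$, $G$ is any bi-Lipschitz map into $\{0\le\Phi\le\pi/2,\ R\ge2\cos\Phi\}$ such that $\sin\Phi\asymp r$, $G=(2\cos\varphi,\varphi)$ for $\rho=1$, and $\Phi=\pi/2$ for $z=1$. An example is $G=(2\cos\varphi+\rho-1,\varphi)$.
\item In $d$, $G$ is the restriction of any bi-Lipschitz map of $[0,\infty)\times[0,1]$ onto $[0,\infty)\times[\pi/2,3\pi/4]$ that matches the values in $b$ and $f$ and sends the polygonal line through $(1,1)$, $(0,1)$, $(0,0)$, $(1,0)$ onto $\{R=0\}$.
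\end{itemize}
In \cite{BHMR2} the map is simply required to be bi-Lipschitz in $f$. This cannot refer to $u$ itself, which sends the circle $\{r=z=1\}$ to a point. By \eqref{eq:criterion}, our formulation says exactly that the approximations $(R+\mathrm{const})\,\omega(\Phi)$ used there in $f$ are bi-Lipschitz.

Let $\Sigma$ be the above polygonal line, continued along the unit circle to $(0,-1)$. We shall use the following properties.
\begin{enumerate}[(G1)]
\item $G$ is a bi-Lipschitz embedding of $O$ in $\Pi:=\{0\le\Phi\le\pi,\ R\ge\max\{2\cos\Phi,0\}\}$, and it maps $\Sigma$ onto $\{0\}\times[\pi/2,\pi]$.
\item $\sin\Phi\asymp r$ in $b\cup f$, while $\sin\Phi\asymp1$ and $R\lesssim r$ in $d$.
\end{enumerate}
Only the gluing in (G1) needs comment. The map $G$ is Lipschitz by Lemma \ref{le:glue}. If $p\in f$, $q\in d$, and $q'$ is the point of $d\cap f$ nearest to $q$, then $|q-q'|\lesssim\Phi(q)-\pi/2\le|G(p)-G(q)|$. Hence also $|p-q'|\lesssim|G(p)-G(q')|\lesssim|G(p)-G(q)|$. The same argument applies to $b$ and $d$, and $G(b)$, $G(f)$ are at positive distance.

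By \eqref{eq:polar}, $|Du|\lesssim1/\rho$ in $a\cup e$ and $|Du|\lesssim1$ in $O$. As $u$ is continuous away from the poles, $u\in H^1$. Moreover $\det Du>0$ a.e.: this is explicit in $a$, $e$, $b$, and the Jacobian of $G$ has constant sign.

Fix $c\in(0,1)$ such that $R>c$ for $|x|\ge5/2$. Since $G$ sends $\p O\cap\Om$ into $\p\Pi$, invariance of domain gives $G(O)\supset\Pi\cap\{R\le c\}$. Hence
\[
\Om^*:=2\overline U\cup u(O\cap\Om)
\]
is an open set containing $\overline{B(0,c)}$, and
\begin{equation}\label{eq:homeo}
u:\Om\setminus\Sigma\to\Om^*\setminus\Gamma\quad\text{is a locally bi-Lipschitz homeomorphism.}
\end{equation}

\subsection{Definition of the recovery sequence}

We first remove the poles, obtaining a Lipschitz map $u_\e$ that still collapses a set to the origin. We then open that set.

\subsubsection{Removing the poles}

Let $0<\e\le1/4$, and put
\[
k(r):=\e(\e-r),\qquad T:=\{0\le r\le\e,\ -k(r)\le z\le1+k(r)\}.
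\]
The tube $T$ is a thin cylinder with a flat cone at each end. Inside $T$ we redefine $\varphi$ and $\lambda$ by
\begin{equation}\label{eq:tube}
(r,k(r))=\ell(r)\,\omega(\varphi(r)),\qquad \lambda:=1+\ell(r)\,\frac{2z-1}{1+2k(r)} .
\end{equation}
On the two conical caps $\rho=\ell$ and $\lambda=1\pm\ell$, so the new values agree there with the old ones. From $k+\e r=\e^2$ we get
\begin{equation}\label{eq:ell}
\frac{\e^2}{\ell}=\cos\varphi+\e\sin\varphi,\qquad \frac{\e^2}2\le\ell\le\e,\qquad
\varphi'=\frac{k-rk'}{\ell^2}=\frac{\e^2}{\ell^2}.
\end{equation}
Let $K:=a\cup T\cup e$, and regard $\ell$ as a function of $\varphi$. The pair $(\lambda,\varphi)$ maps the closures of $a\setminus T$, $T$, $e\setminus T$ diffeomorphically onto the parts of $[0,2]\times[0,\pi/2]$ where $\lambda\le1-\ell$, $|\lambda-1|\le\ell$, $\lambda\ge1+\ell$. By Lemma \ref{le:glue},
\begin{equation}\label{eq:K}
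(\lambda,\varphi):K\to[0,2]\times[0,\pi/2]\quad\text{is a bi-Lipschitz homeomorphism.}
\end{equation}

Let $O_\e$ be the closure of $\Om\setminus K$. Define a bi-Lipschitz map $\Psi$ of $O_\e$ onto $O$ by $\Psi(r,z):=(2(r-\e),z)$ in the band $Z:=[\e,2\e]\times[0,1]$, and as the identity elsewhere. In $O_\e$ we write $(R,\Phi)$ for $G_\e:=G\circ\Psi$. The map $u_\e$ is given by
\[
v_\e:=\lambda\cos\varphi\;\omega(\varphi)\ \text{ in }K,\qquad v_\e:=R\,\omega(\Phi)\ \text{ in }O_\e .
\]
The interface $K\cap O_\e$ consists of the arc $\{\lambda=2\}$, where the two formulas agree, and of
\[
\Sigma_\e:=\Psi^{-1}(\Sigma)=\{\lambda=0\}\cup\{\varphi=\pi/2\},
\]
where both vanish. Thus $u_\e$ is Lipschitz and $u_\e(\Om)=\Om^*$. It equals $u$ outside $T\cup Z$, and it is affine on each vertical segment of $T$.

\subsubsection{Opening the zero set}

Here $\e$ is fixed and constants may depend on it. In $K$, the ratio $r/\sin\varphi$ equals $\rho$ or $\ell$, so it lies in $[\e^2/2,1]$. In $d\cap O_\e$ we have $r\ge\e$. With (G2), this gives
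\begin{equation}\label{eq:sin}
\sin\varphi\asymp r\ \text{ in }K,\qquad \sin\Phi\asymp r\ \text{ in }O_\e .
\end{equation}

We need one auxiliary map, from the rectangle $[0,6]\times[\pi/2,\pi]$ onto the planar set
\[
W:=\{y_1\ge0,\ |y|\le1\}\cup\{y_1\ge0,\ y_2\le0,\ |y|\le6\}.
\]
On the four sides of the rectangle, set
\begin{gather*}
Q(6,\Phi):=6\,\omega(\Phi),\qquad Q(s,\tfrac\pi2):=(3+\tfrac s2,0),\qquad Q(s,\pi):=(0,1-\tfrac{7s}6),\\
Q(G_\e(p)):=(1+\lambda(p))\,\omega(\varphi(p))\quad\text{for }p\in\Sigma_\e .
\end{gather*}
By (G1) and \eqref{eq:K}, the last formula sends the side $s=0$ along the segment from $(3,0)$ to $(1,0)$ and then along the unit circle to $(0,1)$. So $Q$ is a bi-Lipschitz homeomorphism onto $\p W$. The set $W$ is the union of two convex sets that contain a common disc. By Lemma \ref{le:cone}, $Q$ extends to a bi-Lipschitz map of the rectangle onto $W$. Its first component is the distance to the image of the side $\Phi=\pi$, so
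\begin{equation}\label{eq:Q}
Q_1(s,\Phi)\asymp\sin\Phi .
\end{equation}

Let $0<6\delta<c$, and let $N:=\{p\in O_\e:\ R\le6\delta,\ \Phi\ge\pi/2\}$. The map $u_{\e,\delta}$ is given by
\begin{equation}\label{eq:open}
v_{\e,\delta}:=
\begin{cases}
t\,\omega(\varphi),\quad t:=\max\{\lambda\cos\varphi,\ \tfrac12\lambda\cos\varphi+\delta(1+\lambda)\}, &\text{in }K,\\[2pt]
t\,\omega(\Phi),\quad t:=\max\{R,\ \tfrac12R+3\delta\}, &\text{in }O_\e\setminus N,\\[2pt]
\delta\,Q(R/\delta,\Phi) &\text{in }N.
\end{cases}
\end{equation}

\begin{proposition}\label{pr:bilip}
The map $u_{\e,\delta}$ is an orientation-preserving bi-Lipschitz homeomorphism of $\Om$ onto $\Om^*$. It equals $u_\e$ wherever $|u_\e|\ge6\delta$; in particular, it equals $u$ for $|x|\ge5/2$.
\end{proposition}

\begin{proof}
The last sentence is clear from \eqref{eq:open}. The first two formulas agree on $\{\lambda=2\}$, and the boundary values of $Q$ were chosen to match both. So $v_{\e,\delta}$ is continuous. In $K$,
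\begin{equation}\label{eq:dt}
\p_\lambda t\ge\delta+\tfrac12\cos\varphi\quad\text{a.e.},
\end{equation}
because $\cos\varphi\ge2\delta$ wherever the first term realises the maximum. In $O_\e\setminus N$ we have $\p_Rt\ge1/2$. As $t\ge\delta$, each formula in \eqref{eq:open} is bi-Lipschitz on the closure of its region.

The first formula maps $K$ onto
\[
Y:=\big\{t\,\omega(\varphi):\ 0\le\varphi\le\pi/2,\ \delta\le t\le\max\{2\cos\varphi,\cos\varphi+3\delta\}\big\}.
\]
The third maps $N$ onto $\delta W$. The second, viewed as a function of $(R,\Phi)$, maps the rest of $\Pi$ onto the rest of the half-plane. These three sets tile the half-plane and meet only along the images of the interfaces. Hence $v_{\e,\delta}$ is injective. It maps $\{|v_\e|\le6\delta\}$ onto $\{|y|\le6\delta\}$, so $u_{\e,\delta}(\Om)=u_\e(\Om)=\Om^*$.

By \eqref{eq:sin}, \eqref{eq:Q} and \eqref{eq:criterion}, $u_{\e,\delta}$ is bi-Lipschitz on each of the three regions, and also on $\{|x|\ge5/2\}$. By Lemma \ref{le:glue} it is bi-Lipschitz. Its Jacobian therefore has constant sign, which is that of $\det Du$.
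\end{proof}

\subsection{The limit of the energies}

Assumption \eqref{eq:finite} enters only through the next lemma.

\begin{lemma}\label{le:H}
Let $A\subset\Om$ and $J:A\to(0,\infty)$ be measurable, and suppose that
\begin{equation}\label{eq:tails}
|\{J<s\}|\le Ms^{1/3},\qquad |\{J>s\}|\le Ms^{-3/2}\qquad\text{for all }s>0 .
\end{equation}
Then $\int_AH(J)$ is finite, and it tends to zero as $|A|\to0$, uniformly for fixed $M$.
\end{lemma}

\begin{proof}
In $e$ we have $\det Du=(1+\rho)^2\rho^{-2}\cos^3\varphi$. This is less than $s$ if $\rho>1/2$ and $9\cos^3\varphi<s$. It is greater than $s$ if $\cos\varphi>1/2$ and $8\rho^2<1/s$. Hence
\[
|\{\det Du<s\}|\gtrsim s^{1/3}\ \text{ for }s\le1,\qquad |\{\det Du>s\}|\gtrsim s^{-3/2}\ \text{ for }s\ge1 .
\]
For $\tau>H(1)$, convexity and \eqref{eq:H} give $\{H>\tau\}=(0,s_1)\cup(s_2,\infty)$ with $s_1<1<s_2$. So $|\{H(J)>\tau\}|\le CM\,|\{H(\det Du)>\tau\}|$. For every $\tau_0>H(1)$ it follows that
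\[
\int_AH(J)\dd x\le\tau_0|A|+CM\int_{\tau_0}^\infty|\{H(\det Du)>\tau\}|\dd\tau .
\]
By \eqref{eq:finite}, the last integral is finite and tends to zero as $\tau_0\to\infty$.
\end{proof}

\subsubsection{Removing the poles costs $2\pi$}

\begin{proposition}\label{pr:eps}
Each $u_\e$ has finite energy. As $\e\to0$, we have $u_\e\rightharpoonup u$ in $H^1$ and
\[
\int_\Om|Du_\e|^2\to\int_\Om|Du|^2+2\pi,\qquad \int_\Om H(\det Du_\e)\to\int_\Om H(\det Du).
\]
\end{proposition}

\begin{proof}
In this proof constants do not depend on $\e$. The maps $u_\e$ are uniformly bounded and equal $u$ outside $T\cup Z$, whose measure tends to zero. So it suffices to show that, on $T\cup Z$, the Dirichlet integral tends to $2\pi$ and $\det Du_\e$ satisfies \eqref{eq:tails} with a fixed $M$.

\emph{The band.} In $Z$, (G1), (G2) and \eqref{eq:polar} give $|Du_\e|\lesssim1$ and $R^2\lesssim\det Du_\e\lesssim1$. Since $G_\e$ is uniformly bi-Lipschitz on $Z$, the set $\{R^2<s\}$ has measure $\lesssim\min\{1,s^{1/2}\}\le s^{1/3}$. Thus \eqref{eq:tails} holds, and the Dirichlet integral tends to zero.

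\emph{The Jacobian in the tube.} By \eqref{eq:polar}, \eqref{eq:tube} and \eqref{eq:ell},
\[
\det Du_\e=\frac{\lambda^2\cos^2\varphi}{\ell}\cdot\frac{\e^2}{\ell^2}\cdot\frac{2\ell\cos\varphi}{1+2k}\asymp\frac{\e^2}{\ell^2}\cos^3\varphi .
\]
Now $1\le\e^2/\ell^2\le2/\ell\le2/r$ and $\cos\varphi=k/\ell\ge\e-r$. Hence $(\e-r)^3\lesssim\det Du_\e\lesssim1/r$. This gives \eqref{eq:tails}, since $\min\{1,s^{-2}\}\le s^{-3/2}$.

\emph{The Dirichlet integral in the tube.} Write $u_\e=\lambda S$, where $S$ is the axisymmetric map given by $\cos\varphi(r)\,\omega(\varphi(r))$. In $T$ we have $|S|\le1$, $|\nabla\lambda|\lesssim1$ and $|\lambda-1|\le\e$. So it is enough to show that $\int_T|DS|^2\to2\pi$. By \eqref{eq:polar},
\[
|DS|^2=(\varphi')^2+\frac{\cos^2\varphi}{\ell^2}=\frac{\e^4}{\ell^4}+\frac{\cos^2\varphi}{\ell^2}.
\]
Take $\varphi$ as the variable, and put $m:=\e^2/\ell=\cos\varphi+\e\sin\varphi$. Then $r\dd r=\e^{-2}\ell^3\sin\varphi\dd\varphi$. Since $\cos\varphi\le m\le\cos\varphi+\e$ and $0\le k\le\e^2$,
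\[
\int_T|DS|^2=2\pi\int_0^{\pi/2}(1+2k)\Big(m+\frac{\cos^2\varphi}{m}\Big)\sin\varphi\dd\varphi
\ \longrightarrow\ 2\pi\int_0^{\pi/2}2\cos\varphi\sin\varphi\dd\varphi=2\pi .\qedhere
\]
\end{proof}

\subsubsection{Opening the zero set costs nothing}

\begin{proposition}\label{pr:delta}
Fix $\e$. As $\delta\to0$, we have $u_{\e,\delta}\to u_\e$ strongly in $H^1$ and $\int_\Om H(\det Du_{\e,\delta})\to\int_\Om H(\det Du_\e)$.
\end{proposition}

\begin{proof}
Constants may now depend on $\e$, but not on $\delta$. The two maps agree outside $\{|u_\e|<6\delta\}$, whose measure tends to zero. The formulas in \eqref{eq:open} are uniformly Lipschitz, and their first components are $\lesssim r$ by \eqref{eq:sin} and \eqref{eq:Q}. So $|Du_{\e,\delta}|\lesssim1$. This gives the strong convergence and the second bound in \eqref{eq:tails}.

By \eqref{eq:cyl}, \eqref{eq:polar} and \eqref{eq:sin}--\eqref{eq:dt},
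\[
\det Du_{\e,\delta}\asymp
\begin{cases}
t^2\,\p_\lambda t\gtrsim\lambda^2\cos^3\varphi&\text{in }K,\\
t^2\ge R^2&\text{in }O_\e\setminus N,\\
\delta^2\gtrsim R^2&\text{in }N.
\end{cases}
\]
Since $(\lambda,\varphi)$ and $G_\e$ are bi-Lipschitz,
\[
|\{\lambda^2\cos^3\varphi<s\}|\lesssim\int_0^2(s/\lambda^2)^{1/3}\dd\lambda\lesssim s^{1/3},\qquad
|\{R^2<s\}|\lesssim\min\{1,s^{1/2}\}\le s^{1/3}.
\]
So the first bound in \eqref{eq:tails} holds too. Apply Lemma \ref{le:H} on the set $\{|u_\e|<6\delta\}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}

Take $\e_n\to0$. By Proposition \ref{pr:delta} we can choose $\delta_n$ so that $u_n:=u_{\e_n,\delta_n}$ is within $1/n$ of $u_{\e_n}$, both in $H^1$ and in the value of $\int H(\det D\,\cdot\,)$. Propositions \ref{pr:bilip} and \ref{pr:eps} give i), ii), iv) and v).

\emph{Item vi).} By \eqref{eq:homeo}, $u$ is one-to-one a.e., and $u^{-1}$ is bounded and locally Lipschitz in $\Om^*\setminus\Gamma$. Also $\int|\nabla u^{-1}|=\int|\cof Du|<\infty$. Near $\Gamma\setminus\{0\}$, with $\lambda=|y|^2/y_3$,
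\[
u^{-1}(y)=(1-\lambda)\frac{(y_1,y_2,-y_3)}{|y|}\ \text{ in }U,\qquad
u^{-1}(y)=e_3+(\lambda-1)\frac y{|y|}\ \text{ outside }U .
\]
Hence, for every $\phi\in C^1(\R^3)$, the function
\begin{equation}\label{eq:corrected}
\phi\circ u^{-1}+(\phi(e_3)-\phi(0))\chi_U
\end{equation}
is locally Lipschitz in $\Om^*\setminus\{0\}$. It is bounded and has the integrable gradient $X_\phi$, so it lies in $W^{1,1}(\Om^*)$. Taking the coordinates for $\phi$, we find that $u^{-1}\in SBV$, with jump $e_3$ across $\Gamma$ and no other singular part. So $\|D^su^{-1}\|=\|D^su_3^{-1}\|=\Ha^2(\Gamma)=\pi$.

\emph{Item iii).} If $\phi\in C^1_c(\Om)$, then \eqref{eq:corrected} has compact support in $\Om^*$. Therefore \eqref{eq:change} gives $\E_u(\phi g)=-(\phi(e_3)-\phi(0))\int_U\dive g$. As $|U|=\pi/6$, the formula for $\Det Du$ follows from \eqref{eq:Det}.

For $0<\rho<1$, the map $u$ is Lipschitz on $\p B(e_3,\rho)$. It wraps the upper hemisphere once around $(1+\rho)\Gamma$, sends the equator to $0$, and sends the lower hemisphere into $\{y_3\le0\}$. So the degree is $1$ in $U$. But $u$ maps the interior of $a$ into $U$, and $a$ does not meet $B(e_3,\rho)$. Thus INV fails.

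\emph{Formula \eqref{eq:rel}.} For $\beta=u_1$ we have $\Om_\beta=\Om^*$, so $u\in\B$ and $u_n\in\A^r$. Items ii) and iv)--vi) give $E_{\rm rel}(u)\le E(u)+2\pi=F(u)$. The opposite inequality is Theorem \ref{th:background}\,a). \qed

\smallskip
Since $u_n=u$ near $\p B(0,3)$, the same sequence works for any bi-Lipschitz continuation of $u$ to a larger domain.

\section{Description of the singularities as dipoles}\label{se:structure}

Theorem \ref{th:structure} is the union of Propositions \ref{pr:atoms}, \ref{pr:inverse} and \ref{pr:traces} below. Throughout, $u\in\B$ and $\E(u)<\infty$.

By the Riesz theorem, $\E_u(\psi)=\int\psi\cdot\mathrm d\Lambda$ for a finite $\R^3$-valued measure $\Lambda$ on $\Om\times\R^3$. For Borel $A\subset\Om$ put
\[
\Lambda_A:=\Lambda(A\times\cdot\,),\qquad\mu(A):=|\Lambda|(A\times\R^3),
\]
and let $C(u)$ be the set of atoms of $\mu$.

Let $\Om_1$ be the closure of $\widetilde\Om$. Since $u$ is one-to-one a.e., has image $\Om_\beta$, and equals $\beta$ outside $\widetilde\Om$, it maps $\Om_1$ onto $\beta(\Om_1)$ up to null sets. So $\E_u(\psi)=\E_\beta(\psi)=0$ whenever $\psi$ vanishes near the compact set $\Om_1\times\beta(\Om_1)$. Hence $\Lambda$ is supported in that set.

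\begin{proposition}\label{pr:atoms}
Items iv)\,a) and iv)\,b) hold. Moreover $\sum_{\xi\in C(u)}\|\Delta_\xi\|_{BV}<\infty$, and
\begin{equation}\label{eq:atoms}
\E_u(\phi g)=-\sum_{\xi\in C(u)}\phi(\xi)\int_{\R^3}\Delta_\xi\dive g\dd y
\qquad\text{for }\phi\in C^1_c(\Om),\ g\in C^1_c(\R^3,\R^3).
\end{equation}
\end{proposition}

\begin{proof}
Let $B=B(x,r)$ with $r$ admissible. Test $\Lambda$ with $\phi_\eta g$, where $\phi_\eta:=\min\{1,\dist(\cdot,\R^3\setminus B)/\eta\}$; Lipschitz functions are allowed, by mollification. Letting $\eta\to0$ and using \eqref{eq:degree} and the area formula,
\begin{equation}\label{eq:ball}
\int g\cdot\mathrm d\Lambda_B=-I_g(r)+\int_B\dive g(u)\det Du\dd x=-\int_{\R^3}\Delta_{x,r}\dive g\dd y .
\end{equation}
Thus $\Delta_{x,r}\in BV(\R^3,\Z)$ and $D\Delta_{x,r}=\Lambda_B$.

For $r'<r$, the derivative of $\Delta_{x,r}-\Delta_{x,r'}$ has mass at most $\mu(B\setminus\{x\})$, which tends to zero with $r$. By \eqref{eq:iso}, the functions $\Delta_{x,r}$ converge in $BV$ to an integer-valued $\Delta_x$, and $D\Delta_x=\Lambda_{\{x\}}$. This measure has mass $\mu(\{x\})$. Together with \eqref{eq:iso}, this gives iv)\,b) and the summability.

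Fix $g$, and consider the measure $m(A):=\int g\cdot\mathrm d\Lambda_A$, which is absolutely continuous with respect to $\mu$. By \eqref{eq:ball} and \eqref{eq:iso},
\[
|m(B)|\lesssim\|\dive g\|_\infty\,\mu(B)^{3/2}
\]
for admissible radii. If $x\notin C(u)$, then $\mu(B(x,r))\to0$. By the Besicovitch differentiation theorem \cite[Th.\ 2.22]{AFP}, $\mathrm dm/\mathrm d\mu$ therefore vanishes $\mu$-a.e.\ outside $C(u)$. So $m$ is concentrated on $C(u)$, where $m(\{\xi\})=-\int\Delta_\xi\dive g$. This is \eqref{eq:atoms}.
\end{proof}

\begin{proposition}\label{pr:inverse}
For every $\phi\in C^1(\R^3)$,
\begin{equation}\label{eq:key}
\phi\circ u^{-1}+\sum_{\xi\in C(u)}\phi(\xi)\Delta_\xi\in W^{1,1}(\Om_\beta).
\end{equation}
Moreover, items i), ii) and iv)\,d) hold.
\end{proposition}

\begin{proof}
If $\phi\in C^1_c(\Om)$, comparing \eqref{eq:change} with \eqref{eq:atoms} shows that the function in \eqref{eq:key} has distributional gradient $X_\phi\in L^1$. If $\phi$ vanishes near $\Om_1$, the function reduces to $\phi\circ\beta^{-1}$, which is locally Lipschitz with gradient $X_\phi\in L^1$. Every $\phi$ is a sum of functions of these two kinds, so \eqref{eq:key} holds.

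Item i) follows from \eqref{eq:Det} and \eqref{eq:atoms}. For ii), take the coordinates for $\phi$ in \eqref{eq:key}. Then $D^su^{-1}=-\sum_\xi\xi\otimes D\Delta_\xi$, and this measure is concentrated on $\bigcup_\xi J_{\Delta_\xi}$. That set is $\sigma$-finite for $\Ha^2$, so there is no Cantor part.

Finally, take $\phi\in C^1_c(\Om)$ equal to $1$ near $\Om_1$. The right-hand side of \eqref{eq:change} is then the same for $u$ and for $\beta$, so $\E_u(\phi g)=\E_\beta(\phi g)=0$. By \eqref{eq:atoms}, the integrable function $\sum_\xi\Delta_\xi$ is constant in $\R^3$. Hence it is zero.
\end{proof}

\begin{proposition}\label{pr:traces}
Items iii) and iv)\,c) hold.
\end{proposition}

\begin{proof}
The set $J:=J_{u^{-1}}\cup\bigcup_\xi J_{\Delta_\xi}$ is countably rectifiable. It lies in $\Om_\beta$, because each $D\Delta_\xi$ is supported in $\beta(\Om_1)$. Extend the orientation $\nu$ of $J_{u^{-1}}$ to $J$. Every $BV$ function $w$ has traces $w^\pm$ at $\Ha^2$-a.e.\ point of $J$, and $Dw=(w^+-w^-)\nu\,\Ha^2$ on $J$ \cite[Th.\ 3.77]{AFP}.

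Put $j_\xi:=\Delta_\xi^+-\Delta_\xi^-\in\Z$. Since $\sum_\xi\int_J|j_\xi|\dd\Ha^2<\infty$, only finitely many $j_\xi(y)$ are nonzero at $\Ha^2$-a.e.\ $y\in J$. The derivative of the function in \eqref{eq:key} vanishes on $J$, so
\[
\phi\big((u^{-1})^-\big)-\phi\big((u^{-1})^+\big)=\sum_\xi j_\xi\,\phi(\xi)\qquad\Ha^2\text{-a.e.\ on }J .
\]
Apply this to all monomials $\phi$, of which there are countably many. We obtain the identity of measures
\[
\delta_{(u^{-1})^-(y)}-\delta_{(u^{-1})^+(y)}=\sum_{\xi\in C(u)}j_\xi(y)\,\delta_\xi\qquad\text{for $\Ha^2$-a.e.\ }y\in J .
\]
At such a point, if the two traces coincide then every $j_\xi(y)$ is zero. If they differ, both belong to $C(u)$, and $j_\xi(y)\ne0$ exactly when $\xi$ is one of them.

Consequently $\Gamma_\xi=J_{\Delta_\xi}$ up to an $\Ha^2$-null set, which is iv)\,c) by Section \ref{se:BV}. Also, up to an $\Ha^2$-null set, $J_{u^{-1}}$ is the disjoint union of the sets $\Gamma_{\xi,\xi'}$ with $\xi,\xi'\in C(u)$. On $\Gamma_{\xi,\xi'}$ the jump of $u^{-1}$ is $\xi'-\xi$. Since $u^{-1}\in SBV$, item iii) follows.
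\end{proof}

\appendix

\section{Two lemmas on bi-Lipschitz maps}

A set is \emph{Whitney regular} if any two of its points are joined within it by a path whose length is at most a constant times their distance. Examples are convex sets, closures of bounded Lipschitz domains, and piecewise smooth Jordan curves without cusps.

\begin{lemma}\label{le:glue}
\begin{enumerate}[a)]
\item A continuous map on a Whitney regular set is Lipschitz if it is Lipschitz on each member of a finite closed cover. In particular, a piecewise bi-Lipschitz homeomorphism between two such compact sets is bi-Lipschitz.
\item Let $B\subset\R^3$ be a ball and let $w:\overline B\to\R^3$ be continuous and injective. If $w$ is bi-Lipschitz on each member of a finite closed cover, and on a neighbourhood of $\p B$ in $\overline B$, then $w$ is bi-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Follow a short path between two points. From the current point, pass to the last point of the path lying in a member of the cover that contains both the current point and some later one. Each member is used at most once, and the Lipschitz bounds add up along the path.

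b) By a), $w$ is Lipschitz. The set $w(B)$ is open by invariance of domain, and a) applies to $w^{-1}$ on every ball inside it. So $w$ is bi-Lipschitz near each point of $\overline B$. Injectivity and compactness finish the proof.
\end{proof}

\begin{lemma}\label{le:cone}
Let $W_1,W_2\subset\R^2$ be compact sets, each star-shaped with respect to all points of some disc. Every bi-Lipschitz homeomorphism $\p W_1\to\p W_2$ extends to a bi-Lipschitz homeomorphism $W_1\to W_2$.
\end{lemma}

\begin{proof}
The radial function of $W_i$ about the centre of its disc is positive and Lipschitz. A radial rescaling therefore reduces the claim to the unit disc. There a boundary map $q$ extends as $x\mapsto|x|\,q(x/|x|)$, and the inverse has the same form.
\end{proof}

\end{document}
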